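\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thm1}{Theorem}
\newtheorem{conj1}{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\peq{\preccurlyeq}
\def\bs{\backslash}
\def\cC{\mathcal{C}}
\def\cL{\mathcal{L}}
\def\supp{\mathrm{supp}}
\def\rev{\mathrm{rev}}
\numberwithin{equation}{section}

\begin{document}

\title{Normal Forms, Combings, and Biautomatic Structures in Artin Monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an Artin monoid is biautomatic provided that each standard parabolic subgroup of its Coxeter group with no infinite label is word hyperbolic. This covers all Artin monoids of hyperbolic type and of FC type. The obvious candidate for such a structure, the greedy normal form attached to the low elements or to the smallest Garside family, does not work in this generality: we exhibit a monoid of rank five in which it fails to fellow travel under right multiplication, in contrast with the situation in Coxeter groups. We also show that every Artin monoid has a geodesic combing which fellow travels on both sides. The main tool is a uniform bound on the change in a greatest common divisor when one argument is multiplied by a generator.
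\end{abstract}

\maketitle

\section*{Introduction}

In \cite{DDH:15}, Dehornoy, Dyer and Hohlweg showed that every finitely generated Artin monoid $M$ has a finite Garside family, consisting of the \textit{low elements} of the associated Coxeter group $W$ (see also \cite{DH:16}). A finite Garside family determines a regular \textit{greedy normal form} which fellow travels under multiplication on the left \cite{DDGKM:15,Deh:15}, and after reversing words this makes $M$ automatic.

It is natural to ask whether $M$ is \textit{biautomatic}, that is, whether a single regular normal form can control multiplication on both sides. When $W$ is finite the greedy normal form does this, by the work of Thurston \cite[Chapter~9]{Eps:92} and Charney \cite{Cha:92}. Dehornoy \cite{Deh:15} has observed that the argument for left multiplication has no right-hand counterpart for general Garside families, already in type $\tilde{A}_2$. On the other hand, Osajda and Przytycki \cite{OP:22} proved that all Coxeter groups are biautomatic, and Dos Santos \cite{DS:25} showed that their language is the one built from the low elements, and that any finite Garside shadow in $W$ serves equally well. Artin groups of FC type are biautomatic by \cite{HO:21}. We are not aware of any earlier biautomaticity result for an Artin monoid that is not of FC type.

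To state our results, let $(W,S)$ be a Coxeter system with $S$ finite, and write $m_{s,t}$ for the order of $st$. Call a subset $J\subseteq S$ \textit{$\infty$-free} if $m_{s,t}<\infty$ for all $s,t\in J$. Our main result is the following (see Theorem~\ref{thm:biautomatic}).

\begin{thm1}\label{thm:main1}
Suppose that $W_J$ is word hyperbolic for every $\infty$-free subset $J\subseteq S$. Then the Artin monoid of $(W,S)$ is biautomatic, with a language over $S$ containing exactly one word for each element.
\end{thm1}

By Moussong's theorem \cite{Mou:88}, the hypothesis says that $S$ contains no irreducible affine subset of rank at least $3$, and no two commuting non-spherical $\infty$-free subsets. Thus Theorem~\ref{thm:main1} applies whenever $W$ is hyperbolic (for example, a cocompact hyperbolic reflection group), whenever $(W,S)$ is of FC type, and whenever $(W,S)$ is two-dimensional with no Euclidean triangle. It is enough to assume the hypothesis on each irreducible component (see Corollary~\ref{cor:products}).

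The language in Theorem~\ref{thm:main1} does not come from the low elements. It is built from a Garside family that is usually infinite, whose members are then spelt out as reduced words. The next theorem shows that some such change is needed (see Theorem~\ref{thm:failure}). Here $\ell_F(g)$ is the number of factors in the greedy normal form of $g$ with respect to a Garside family $F$.

\begin{thm1}\label{thm:main2}
There is an Artin monoid $M$ of rank $5$, satisfying the hypothesis of Theorem~\ref{thm:main1}, with an element $h\in M$ and a generator $q\in S$ such that
$$
\ell_F(h^n)=5n\quad\text{and}\quad \ell_F(h^nq)\leq 4n+1\quad\text{for all $n\geq 1$},
$$
for every Garside family $F$ consisting of low elements. In particular, neither the low elements nor the smallest Garside family give a biautomatic structure on $M$.
\end{thm1}

Thus the theorems of \cite{OP:22,DS:25} do not lift from Coxeter groups to Artin monoids.

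We have not been able to remove the hypothesis from Theorem~\ref{thm:main1}, and so biautomaticity remains open for general Artin monoids. However, the geometric half of the definition holds without restriction (see Theorem~\ref{thm:combing}).

\begin{thm1}\label{thm:main3}
Every finitely generated Artin monoid has a combing by words over $S$ which fellow travels synchronously under both left and right multiplication.
\end{thm1}

We make no claim that this combing is regular. Nevertheless, Theorems~\ref{thm:main1} and~\ref{thm:main3} lead us to the following conjecture.

\begin{conj1}
Every finitely generated Artin monoid is biautomatic.
\end{conj1}

Section~\ref{sec:1} contains background material. In Section~\ref{sec:2} we show that meets in $M$ are stable under right multiplication (Theorem~\ref{thm:meets}), and deduce Theorem~\ref{thm:main3}. Theorem~\ref{thm:main1} is proved in Section~\ref{sec:3}, and Theorem~\ref{thm:main2} in Section~\ref{sec:4}.

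\section{Preliminaries}\label{sec:1}

In this section we collect the results that we need on Coxeter groups, Artin monoids, Garside families, and biautomatic structures. We follow \cite{BB:05} for Coxeter groups, \cite{BS:72,DDH:15} for Artin monoids, and \cite{Eps:92,HT:05} for automata.

\subsection{Coxeter groups}

For $w\in W$ let $D_L(w)$ and $D_R(w)$ be the left and right descent sets of $w$, and let $\supp(w)$ be the set of generators occurring in a reduced word for $w$. Let $\Phi$ be the standard root system, with simple roots $\alpha_s$, and let $\Phi(w)=\{\beta\in\Phi^+\mid w^{-1}\beta<0\}$. Then $v$ is a prefix of $w$ if and only if $\Phi(v)\subseteq\Phi(w)$ (see \cite[Proposition~3.1.3]{BB:05}). For $J\subseteq S$ let $W_J=\langle J\rangle$, and let $\Phi_J$ be the set of roots with support in $J$. Each $w\in W$ has a prefix $w_{(J)}\in W_J$ with
\begin{align}\label{eq:parabolic}
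\Phi(w_{(J)})=\Phi(w)\cap\Phi_J
\end{align}
(see \cite[Corollary~2.13]{HNW:16}).

Fix a total order on $S$. The \textit{ShortLex word} of $w$ is its lexicographically first reduced word.

\begin{thm}[\cite{BH:93}, {\cite[\S4.8]{BB:05}}]\label{thm:BH}
The set of all reduced words, and the set of all ShortLex words, are regular languages.
\end{thm}

\subsection{Artin monoids}

The \textit{Artin monoid} $M$ is generated by $S$, subject to the relations $sts\cdots=tst\cdots$ (with $m_{s,t}$ letters on each side) for $s\neq t$ with $m_{s,t}<\infty$. The \textit{Artin group} $A$ is the group with the same presentation. All words representing $g\in M$ have the same length $|g|$. Reversing words defines an anti-automorphism $\rev$ of $M$.

By \cite{Par:02} the natural map $M\to A$ is injective, and we regard $M$ as a subset of $A$. Let $d$ be the word metric of $A$ with respect to $S\cup S^{-1}$.

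Write $x\peq y$ if $y\in xM$ (so $x$ is a \textit{left divisor} of $y$, and $x^{-1}y$ is a \textit{right divisor} of $y$). Length extends to a homomorphism $A\to\mathbb{Z}$. Hence $d(x,y)\geq\big||x|-|y|\big|$ for all $x,y\in M$, with equality if $x\peq y$.

By \cite{BS:72}, any two elements of $(M,\peq)$ have a meet $x\wedge y$, and any subset with an upper bound has a join. Left multiplication preserves meets and joins. If $x\vee y$ exists we define $x\bs y\in M$ by $x\vee y=x(x\bs y)$. It follows from the definition that
\begin{align}\label{eq:complement}
(xx')\bs y=x'\bs(x\bs y)\quad\text{and}\quad x\bs(yy')=(x\bs y)\big((y\bs x)\bs y'\big)
\end{align}
whenever the left hand side is defined.

We regard $W$ as a subset of $M$, by identifying $w$ with the element of $M$ represented by its reduced words. These are the only words representing that element. Thus $W$ is closed under left and right divisors, and $\peq$ restricts to the prefix order on $W$. Products are always taken in $M$ or $A$.

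\subsection{Garside families and low elements}

A subset $F\subseteq M$ is a \textit{Garside family} if it contains $S\cup\{1\}$ and is closed under right divisors and under those joins that exist (see \cite[Proposition~2.2]{DDH:15}). For example, $W$ is a Garside family \cite[Lemma~3.1]{DDH:15}. There is a smallest Garside family.

Let $F$ be a Garside family. The \textit{head} of $g\in M$ is the greatest left divisor $H(g)$ of $g$ lying in $F$. Put
$$
H_0(g)=1\quad\text{and}\quad H_{k}(g)=H_{k-1}(g)\,H\big(H_{k-1}(g)^{-1}g\big)\quad\text{for $k\geq 1$},
$$
and let $\ell_F(g)$ be the least $k$ with $H_k(g)=g$. The \textit{greedy $F$-normal form} of $g$ is the sequence $x_1|\cdots|x_n$, where $n=\ell_F(g)$ and $x_k=H_{k-1}(g)^{-1}H_k(g)$.

An element $w\in W$ is \textit{low} if every root in $\Phi(w)$ is a nonnegative linear combination of elementary (or small) roots lying in $\Phi(w)$. We shall use the following facts about these notions.

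\begin{thm}\label{thm:low}
\leavevmode
\begin{enumerate}
\item The low elements form a finite Garside family \cite{DDH:15,DH:16}.
\item If $w$ is low and $s\in D_R(w)$ then $-w\alpha_s$ is an elementary root \cite[\S4]{DDH:15}.
\item The Coxeter graph induced on the support of an elementary root has no cycle and no edge labelled $\infty$ \cite{Bri:98}.
\end{enumerate}
\end{thm}

Throughout the paper $L$ denotes the set of low elements, and $K=\max\{|x|\mid x\in L\}$.

\subsection{Combings and biautomatic structures}

If $x\peq y$, a \textit{path} from $x$ to $y$ is a maximal chain of the interval $[x,y]$. Paths correspond to words over $S$ representing $x^{-1}y$, and a path contains exactly one element of each length between $|x|$ and $|y|$.

A \textit{combing} of $M$ is a choice of a word $\sigma(g)$ over $S$ representing $g$, for each $g\in M$. Let $P(g)$ be the corresponding path from $1$ to $g$. Let $g(i)$ be the element of $P(g)$ of length $i$, with $g(i)=g$ if $i>|g|$.

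\begin{defn}
A combing is \textit{two-sided} if there is $D\geq 0$ such that
$$
d\big(g(i),(gs)(i)\big)\leq D\quad\text{and}\quad d\big(s\cdot g(i),(sg)(i)\big)\leq D\quad\text{for all $g\in M$, $s\in S$, $i\geq 0$}.
$$
It is \textit{regular} if $\{\sigma(g)\mid g\in M\}$ is a regular language.
\end{defn}

Because $M$ is graded by length, no attention needs to be paid to parametrisation.

\begin{lem}\label{lem:criterion}
Suppose there is $E\geq 0$ such that, for all $g\in M$ and $s\in S$, each element of $P(gs)$ is within distance $E$ of $P(g)$, and each element of $sP(g)$ is within distance $E$ of $P(sg)$. Then the combing is two-sided.
\end{lem}

\begin{proof}
Let $i\leq|g|$. We have $d((gs)(i),g(j))\leq E$ for some $j\leq |g|$. Comparing lengths gives $|i-j|\leq E$, and so $d((gs)(i),g(i))\leq 2E$. In the same way $s\cdot g(i)$, which has length $i+1$, is within $2E$ of $(sg)(i+1)$, and hence within $2E+1$ of $(sg)(i)$. If $i>|g|$ the two distances in the definition are $1$ and $0$.
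\end{proof}

We use the definition of biautomaticity from \cite{HT:05}. Let $\cL$ be a regular language, over a finite generating set, that maps onto $M$. Write $\bar u$ for the element represented by a word $u$. Then $\cL$ is a \textit{biautomatic structure} if, whenever $s$ is a generator or $s=1$, each of the relations
$$
\{(u,v)\in\cL\times\cL\mid \bar us=\bar v\}\quad\text{and}\quad\{(u,v)\in\cL\times\cL\mid s\bar u=\bar v\}
$$
is recognised by a finite automaton reading $u$ and $v$ in step. This is required both when the shorter word is padded on the right and when it is padded on the left.

\begin{lem}\label{lem:automata}
The language of a regular two-sided combing is a biautomatic structure on $M$.
\end{lem}

\begin{proof}
This is the usual word difference construction \cite[\S2.3]{Eps:92}. For $s=1$ both relations are the diagonal of $\cL$. Let $s\in S$, so that $v$ is one letter longer than $u$ in each related pair.

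Take an automaton whose live states are the elements of the ball of radius $D+1$ about $1$ in $A$. On reading a pair $(a,b)$ it moves from $z$ to $a^{-1}zb$, where the padding symbol is read as $1$, and it rejects if it leaves the ball. For the first relation start at $1$ and accept at $s$. For the second start at $s^{-1}$ and accept at $1$. In parallel, check that $u,v\in\cL$.

Any accepted pair satisfies the required equation in $A$, and hence in $M$. Conversely, for a related pair the state stays within $D$ of $1$ under right padding. Left padding shifts $u$ by one letter, so the state then stays within $D+1$ of $1$.
\end{proof}

\section{Meets and joins in Artin monoids}\label{sec:2}

In this section $(W,S)$ is arbitrary. In Section~\ref{sec:2:1} we record some standard properties of Garside families, in Section~\ref{sec:2:2} we prove our bound on meets, and in Section~\ref{sec:2:3} we use it to prove Theorem~\ref{thm:main3}.

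\subsection{Powers of a Garside family}\label{sec:2:1}

Let $F^k$ be the set of products of $k$ elements of $F$. The following lemma is well known (see \cite{DDGKM:15}), and we include the short proof.

\begin{lem}\label{lem:powers}
Let $F$ be a Garside family, let $k\geq 1$, and let $g\in M$ and $s\in S$.
\begin{enumerate}
\item If $y\in F^k$ and $x\vee y$ exists, then $x\bs y\in F^k$. In particular $F^k$ is closed under right divisors.
\item The element $H_k(g)$ is the greatest left divisor of $g$ in $F^k$. In particular $F^k$ is closed under joins, and $\ell_F(g)\leq k$ if and only if $g\in F^k$.
\item We have $sH_{k-1}(g)\peq H_k(sg)\peq sH_k(g)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $y\in F$ and $t\in S$ then $t\bs y$, when defined, is a right divisor of $t\vee y\in F$, and so lies in $F$. The case $k=1$ follows by induction on $|x|$ using the first identity in~(\ref{eq:complement}). The general case follows by induction on $k$ using the second identity. Finally, if $y=xz$ then $z=x\bs y$.

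(2) Clearly $H_k(g)\in F^k$ and $H_k(g)\peq g$. Suppose that $x'y\peq g$ with $x'\in F^{k-1}$ and $y\in F$. By induction $H_{k-1}(g)=x'c$ for some $c\in M$. Then
$$
H_{k-1}(g)\vee x'y=x'(c\vee y)=H_{k-1}(g)(c\bs y)
$$
is a left divisor of $g$, and $c\bs y\in F$ by (1). Hence $c\bs y\peq H(H_{k-1}(g)^{-1}g)$, and so $x'y\peq H_k(g)$.

(3) The element $sH_{k-1}(g)$ lies in $F^k$ and divides $sg$, which gives the first inequality by (2). Thus $H_k(sg)=sx$ with $x\peq g$. We have $x\in F^k$ by (1), and so $x\peq H_k(g)$ by (2).
\end{proof}

\begin{lem}\label{lem:joins}
Let $y\peq g$, let $j\geq 1$, and let $X$ be a set of left divisors of $g$. Suppose that each $x\in X$ can be written as $x=x_0u$ with $x_0\peq y$ and $u\in L^j$. Then $y\vee\bigvee X\in yL^j$.
\end{lem}

\begin{proof}
Write $y=x_0c$. Then $y\vee x=y(c\bs u)$, and $c\bs u\in L^j$ by Lemma~\ref{lem:powers}(1). The result follows because $L^j$ is closed under joins.
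\end{proof}

\subsection{Stability of meets}\label{sec:2:2}

Lemma~\ref{lem:powers}(1) shows that $x\vee s$ is within distance $K$ of $x$ whenever it exists. Applying this fact to reversed words gives control over meets.

\begin{thm}\label{thm:meets}
Let $g\in M$ and $s\in S$. If $x\peq gs$ then $d(x\wedge g,x)\leq K$.
\end{thm}

\begin{proof}
Let $y=x\wedge g$, and write $x=yu$ and $g=yv$, so that $u\wedge v=1$. Since $x\peq gs$ we have $uu'=vs$ for some $u'\in M$. Thus $\rev(uu')$ is an upper bound for $\rev(u')$ and $s$. Write the join of these two elements as
$$
\rev(u')\vee s=\rev(u_0u')=\rev(v_0s),\quad\text{with $u_0,v_0\in M$}.
$$
Then $\rev(u_0)=\rev(u')\bs s$ lies in $L$ by Lemma~\ref{lem:powers}(1), and so $|u_0|\leq K$.

Since the join is a left divisor of $\rev(uu')$, there is $c\in M$ with $uu'=cu_0u'$ and $vs=cv_0s$. Cancelling gives $u=cu_0$ and $v=cv_0$, and so $c\peq u\wedge v=1$. Hence $u=u_0$, and $d(y,x)=|u|\leq K$.
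\end{proof}

\subsection{A combing for every Artin monoid}\label{sec:2:3}

For $g\in M$ and $k\geq 0$ define
$$
\gamma_k(g)=\bigvee\{x\in M\mid x\peq g\text{ and }|x|\leq k\}.
$$
These elements form a chain with $\gamma_0(g)=1$ and $\gamma_k(g)=g$ for $k\geq|g|$.

\begin{prop}\label{prop:gamma}
Let $g\in M$, $s\in S$ and $k\geq 1$. Then
\begin{enumerate}
\item $d(\gamma_{k-1}(g),\gamma_{k}(g))\leq K$;
\item $d(\gamma_k(g),\gamma_k(gs))\leq K^2$;
\item $d(s\gamma_k(g),\gamma_k(sg))\leq 2K^2$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) If $x\peq g$ and $|x|\leq k$ then $x=x_0u$ with $x_0\peq\gamma_{k-1}(g)$ and $u\in S\cup\{1\}\subseteq L$. Hence $\gamma_k(g)\in\gamma_{k-1}(g)L$ by Lemma~\ref{lem:joins}.

(2) Clearly $\gamma_k(g)\peq\gamma_k(gs)$. Let $x\peq gs$ with $|x|\leq k$, and put $x_0=x\wedge g$. Then $x_0\peq\gamma_k(g)$, and by Theorem~\ref{thm:meets} we have $x=x_0u$ with $|u|\leq K$, so that $u\in L^K$. Hence $\gamma_k(gs)\in\gamma_k(g)L^K$ by Lemma~\ref{lem:joins}.

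(3) Since left multiplication preserves joins, $s\gamma_{k-1}(g)\peq\gamma_k(sg)$. Now let $x\peq sg$ with $|x|\leq k$. Then $x\vee s=sx'$ for some $x'\peq g$. Also $x\vee s=x(x\bs s)$ with $x\bs s\in L$, and so $|x'|\leq k+K-1$. Therefore
$$
s\gamma_{k-1}(g)\peq\gamma_k(sg)\peq s\gamma_{k+K-1}(g).
$$
The element $s\gamma_k(g)$ lies in the same interval, and by (1) the lengths of the ends of this interval differ by at most $K^2$.
\end{proof}

\begin{thm}\label{thm:combing}
Every finitely generated Artin monoid has a two-sided combing.
\end{thm}

\begin{proof}
Choose $P(g)$ to be any path from $1$ to $g$ containing all of the elements $\gamma_k(g)$. By Proposition~\ref{prop:gamma}(1) each element of $P(g)$ is within $K$ of $\gamma_k(g)$ for some $k\geq 1$. By parts (2) and (3), Lemma~\ref{lem:criterion} applies with $E=K+2K^2$.
\end{proof}

\section{A biautomatic structure}\label{sec:3}

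In this section we prove Theorem~\ref{thm:main1}. To apply Theorem~\ref{thm:meets} to a greedy normal form we need a Garside family that is also closed under \textit{left} divisors, and such a family is constructed in Section~\ref{sec:3:1}. In Section~\ref{sec:3:2} we obtain a regular combing from it. Hyperbolicity is used only in Section~\ref{sec:3:3}, where we show that this combing is two-sided.

\subsection{Elements with $\infty$-free support}\label{sec:3:1}

\begin{defn}
Let $\cC=\{w\in W\mid \supp(w)\text{ is $\infty$-free}\}$, regarded as a subset of $M$.
\end{defn}

If $S$ is itself $\infty$-free then $\cC=W$, and the greedy $\cC$-normal form is the one studied by Michel \cite{Mic:99}. The set $\cC$ is finite precisely when $(W,S)$ is of FC type.

\begin{lem}\label{lem:first}
Suppose that $m_{s,t}=\infty$, and that some word for $g\in M$ contains $s$ or $t$. Then the first letter belonging to $\{s,t\}$ is the same in all words for $g$.
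\end{lem}

\begin{proof}
The two sides of a defining relation involve the same set of letters, and this set contains at most one of $s$ and $t$. Hence applying a relation does not change the letter in question.
\end{proof}

\begin{prop}\label{prop:C}
The set $\cC$ is a Garside family containing $L$. Moreover, for each $k\geq 1$ the set $\cC^k$ is closed under left divisors.
\end{prop}

\begin{proof}
It is clear that $\cC$ contains $S\cup\{1\}$ and is closed under right divisors. Let $x,y\in\cC$, and suppose that $z=x\vee y$ exists. Then $z\in W$. Let $J=\supp(x)\cup\supp(y)$. By~(\ref{eq:parabolic}) both $x$ and $y$ are prefixes of $z_{(J)}$, and so $z=z_{(J)}\in W_J$.

Suppose that $s,t\in J$ with $m_{s,t}=\infty$. Neither support contains both $s$ and $t$, so we may assume that $\supp(x)\cap\{s,t\}=\{s\}$ and $\supp(y)\cap\{s,t\}=\{t\}$. Since $z$ has a word beginning with a word for $x$, and another beginning with a word for $y$, this contradicts Lemma~\ref{lem:first}. Hence $z\in\cC$, and $\cC$ is a Garside family.

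Now let $w\in L$, and suppose that $s,t\in\supp(w)$ with $m_{s,t}=\infty$. By Lemma~\ref{lem:first} we may assume that $s$ occurs before the first $t$ in every reduced word for $w$. The inversion determined by the first $t$ in such a word has $t$ in its support. As $w$ is low, some elementary root $\beta\in\Phi(w)$ has $t$ in its support. By Theorem~\ref{thm:low}(3) we have $\beta\in\Phi_I$ with $I=S\bs\{s\}$, and so $\beta\in\Phi(w_{(I)})$ by~(\ref{eq:parabolic}). Thus the prefix $w_{(I)}$ involves $t$ but not $s$, a contradiction. Hence $L\subseteq\cC$.

Finally, $\cC^k$ is closed under right divisors by Lemma~\ref{lem:powers}(1). Since $\rev(\cC)=\cC$ we have $\rev(\cC^k)=\cC^k$, and so $\cC^k$ is closed under left divisors too.
\end{proof}

For the remainder of this section $H$ and $H_k$ are taken with respect to $\cC$.

\begin{cor}\label{cor:right}
For $g\in M$, $s\in S$ and $k\geq 0$ we have $H_k(g)=H_k(gs)\wedge g$.
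\end{cor}

\begin{proof}
The case $k=0$ is trivial. For $k\geq 1$, Lemma~\ref{lem:powers}(2) gives $H_k(g)\peq H_k(gs)\wedge g$. The right hand side is a left divisor of $g$ lying in $\cC^k$, by Proposition~\ref{prop:C}, and so equality holds.
\end{proof}

\subsection{The language}\label{sec:3:2}

Call a pair $(x,y)$ of nontrivial elements of $\cC$ \textit{normal} if, for each $t\in D_L(y)$, either $t\in D_R(x)$ or $m_{s,t}=\infty$ for some $s\in\supp(x)$. Equivalently, there is no $t\in S$ with $t\peq y$ and $xt\in\cC$.

\begin{lem}\label{lem:local}
Let $x_1,\ldots,x_n\in\cC\bs\{1\}$. Then $x_1|\cdots|x_n$ is the greedy $\cC$-normal form of $x_1\cdots x_n$ if and only if each pair $(x_i,x_{i+1})$ is normal.
\end{lem}

\begin{proof}
If $t\peq x_{i+1}$ and $x_it\in\cC$ then $x_i$ is not the head of $x_i\cdots x_n$, so the condition is necessary.

Conversely, suppose that each pair is normal. We show by downward induction on $i$ that $H(x_i\cdots x_n)=x_i$, the case $i=n$ being clear. Write $H(x_i\cdots x_n)=x_ic$. If $c\neq 1$, choose $t\in S$ with $t\peq c$. Then $x_it\in\cC$, as $\cC$ is closed under left divisors. Also $t\peq x_{i+1}\cdots x_n$, and so $t\peq H(x_{i+1}\cdots x_n)=x_{i+1}$. This contradicts normality.
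\end{proof}

\begin{defn}\label{defn:sigma}
If $g\in M$ has greedy $\cC$-normal form $x_1|\cdots|x_n$, let $\sigma(g)$ be the concatenation of the ShortLex words of $x_1,\ldots,x_n$.
\end{defn}

Note that the path $P(g)$ contains $H_k(g)$ for every $k$.

\begin{prop}\label{prop:regular}
The combing $\sigma$ is regular.
\end{prop}

\begin{proof}
Define the \textit{type} of $x\in\cC\bs\{1\}$ to be the triple $(\supp(x),D_L(x),D_R(x))$. There are finitely many types, and whether or not $(x,y)$ is normal depends only on the types of $x$ and $y$. By Lemma~\ref{lem:local} the sequences of types of greedy $\cC$-normal forms constitute a regular language $\mathcal{T}$, and any sequence of elements whose types spell a word of $\mathcal{T}$ is a normal form.

If $u$ is a reduced word for $x$, then $s\in D_L(x)$ if and only if $su$ is not reduced, and $s\in D_R(x)$ if and only if $us$ is not reduced. Also $\supp(x)$ is the set of letters of $u$. So by Theorem~\ref{thm:BH}, the ShortLex words of the elements of a given type form a regular language. The set $\{\sigma(g)\mid g\in M\}$ is obtained by substituting these languages for the letters of $\mathcal{T}$, and hence is regular.
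\end{proof}

\subsection{Fellow travelling}\label{sec:3:3}

Assume now that $W_J$ is word hyperbolic for each $\infty$-free $J\subseteq S$. Then there is $\delta\geq 0$ with the following property: for each such $J$, any two geodesics in the Cayley graph of $(W_J,J)$ with the same endpoints lie within $\delta$ of one another.

\begin{lem}\label{lem:thin}
Let $x\peq z\peq y$ in $M$, with $x^{-1}y\in\cC$. Then $z$ is within distance $\delta$ of every path from $x$ to $y$.
\end{lem}

\begin{proof}
After translating we may assume that $x=1$, so that $y\in W_J$ with $J$ $\infty$-free. Paths from $1$ to $y$ in $M$ are the geodesics from $1$ to $y$ in the Cayley graph of $W_J$, and $z$ lies on one of them. So $z$ is within $\delta$ of any other, in the word metric of $W_J$. If two elements of $W_J$ are adjacent in its Cayley graph then, in $M$, the longer is the shorter multiplied by a generator. Hence $d$ is bounded above on $W_J$ by the word metric of $W_J$.
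\end{proof}

We can now prove Theorem~\ref{thm:main1}.

\begin{thm}\label{thm:biautomatic}
If $W_J$ is word hyperbolic for each $\infty$-free $J\subseteq S$, then the combing $\sigma$ of Definition~\ref{defn:sigma} is regular and two-sided. Hence $M$ is biautomatic.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:regular} and Lemma~\ref{lem:automata}, it is enough to verify the conditions of Lemma~\ref{lem:criterion}. Let $g\in M$ and $s\in S$, and write $g_k=H_k(g)$.

Let $v\in P(gs)$, and choose $k\geq 1$ with $H_{k-1}(gs)\peq v\peq H_k(gs)$. Taking meets with $g$ and using Corollary~\ref{cor:right} gives
$$
g_{k-1}\peq v\wedge g\peq g_k.
$$
By Lemma~\ref{lem:thin} the element $v\wedge g$ is within $\delta$ of $P(g)$. By Theorem~\ref{thm:meets} it is within $K$ of $v$. Hence $v$ is within $K+\delta$ of $P(g)$.

Now write $g'_k=H_k(sg)$. By Lemma~\ref{lem:powers}(3) the two normal forms interleave:
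$$
g'_0\peq sg_0\peq g'_1\peq sg_1\peq g'_2\peq sg_2\peq\cdots.
$$
Let $v\in sP(g)$, and choose $k\geq 1$ with $sg_{k-1}\peq v\peq sg_k$. Let $Q$ be a path from $sg_{k-1}$ to $sg_k$ containing $g'_k$. Since $g_{k-1}^{-1}g_k\in\cC$, Lemma~\ref{lem:thin} shows that $v$ is within $\delta$ of some $z\in Q$. This element $z$ satisfies either $g'_{k-1}\peq z\peq g'_k$ or $g'_k\peq z\peq g'_{k+1}$. In both cases $z$ is within $\delta$ of $P(sg)$, again by Lemma~\ref{lem:thin}. Hence $v$ is within $2\delta$ of $P(sg)$.
\end{proof}

\begin{cor}\label{cor:products}
If each irreducible component of $(W,S)$ satisfies the hypothesis of Theorem~\ref{thm:biautomatic}, then $M$ is biautomatic.
\end{cor}

\begin{proof}
By induction it is enough to show that if $M_1$ and $M_2$, with generating sets $S_1$ and $S_2$, have regular two-sided combings $\sigma_1$ and $\sigma_2$, then so does $M_1\times M_2$. Represent $(g,g')$ by taking letters alternately from $\sigma_1(g)$ and $\sigma_2(g')$ until one word is exhausted, and then appending the rest of the other. The resulting language consists of the words in $(S_1S_2)^*(S_1^*\cup S_2^*)$ whose projections to $S_1^*$ and $S_2^*$ lie in the two given languages, and so it is regular. The path for $(g,g')$ contains each point $(g(i),g'(i))$, and each of its elements is within distance $1$ of such a point. Hence Lemma~\ref{lem:criterion} applies.
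\end{proof}

\begin{rem}
The combing $\sigma$ itself need not be two-sided when the hypothesis fails. Suppose that $W=W_J\times W_{J'}$ with $J$ and $J'$ both $\infty$-free and non-spherical. Choose $x\in W_J$ and $y\in W_{J'}$ of the same large length, with $D_L(x)=\{s\}$ and $D_L(y)=\{t\}$. By Lemma~\ref{lem:local} the normal forms of $sxy$ and $txy$ are $sy|x$ and $tx|y$. Two-sidedness would force the element of $P(xy)$ of length $|x|$ to be close to both $y$ and $x$, whereas $d(x,y)=2|x|$.
\end{rem}

\section{Failure of the greedy normal form}\label{sec:4}

In this section we prove Theorem~\ref{thm:main2}. Let $S=\{a,b,c,p,q\}$, with
\begin{gather*}
m_{a,b}=4,\qquad m_{a,c}=m_{b,c}=m_{b,p}=m_{p,q}=3,\\
m_{a,q}=m_{b,q}=m_{c,q}=2,\qquad m_{a,p}=m_{c,p}=\infty.
\end{gather*}
The maximal $\infty$-free subsets are $\{a,b,c,q\}$ and $\{b,p,q\}$. The first generates the product of the $(3,3,4)$ triangle group with a group of order $2$, and the second is of type $A_3$. Thus Theorem~\ref{thm:biautomatic} applies to $M$.

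Let $\Delta=bqpbqp$ be the longest element of $W_{\{b,p,q\}}$. Conjugation by $\Delta$ in $A$ fixes $p$ and interchanges the commuting generators $b$ and $q$. In particular, $\Delta$ commutes with $pbq$. Define
$$
h=abc\cdot pbq\cdot bqpbq\cdot qp\qquad\text{and}\qquad h'=abcb\cdot pbqp\cdot pbq\cdot qp.
$$

\begin{lem}\label{lem:cascade}
We have $hq=qh'$.
\end{lem}

\begin{proof}
Using $qpq=pqp$, and then the fact that $\Delta$ commutes with $pbq$, we have
\begin{align*}
hq&=abc\cdot pbq\cdot bqpbq\cdot pqp=abc\cdot pbq\cdot\Delta\cdot qp\\
&=abc\cdot\Delta\cdot pbq\cdot qp=abc\cdot bq\cdot pbqp\cdot pbq\cdot qp.
\end{align*}
This equals $qh'$, because $q$ commutes with $a$, $b$ and $c$.
\end{proof}

Thus the generator $q$ passes through $h$, and on its way it lengthens the factor $abc$ to $abcb$. The next lemma shows that this saves one step of the normal form.

\begin{lem}\label{lem:membership}
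Let $F$ be a Garside family with $F\subseteq L$. Then $F$ contains $ab$, $abcb$ and all elements of $W_{\{b,p,q\}}$, but $abc\notin F$.
\end{lem}

\begin{proof}
If $W_J$ is finite then its longest element is the join of $J$, and every element of $W_J$ is a right divisor of it. Hence $W_J\subseteq F$. This accounts for $ab$, $ac$ and $W_{\{b,p,q\}}$. Then $F$ also contains $ab\vee ac=a(b\vee c)=abcb$.

On the other hand $c\in D_R(abc)$, and
$$
-(abc)\alpha_c=(ab)\alpha_c=(1+\sqrt2)\alpha_a+\alpha_b+\alpha_c.
$$
The support of this root is a cycle of the Coxeter graph. So $abc$ is not low, by Theorem~\ref{thm:low}.
\end{proof}

\begin{thm}\label{thm:failure}
Let $F$ be a Garside family with $F\subseteq L$. Then $\ell_F(h^n)=5n$ and $\ell_F(h^nq)\leq 4n+1$ for all $n\geq 1$. Consequently the greedy $F$-normal forms do not fellow travel under right multiplication, and do not form a biautomatic structure on $M$.
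\end{thm}

\begin{proof}
By Lemmas~\ref{lem:cascade} and~\ref{lem:membership} we have $h^nq=q(h')^n\in F^{4n+1}$. Hence $\ell_F(h^nq)\leq 4n+1$, by Lemma~\ref{lem:powers}(2).

To compute $\ell_F(h^n)$ we first check that the following pairs are normal, in the sense of Section~\ref{sec:3:2}.
\begin{enumerate}
\item The pairs $(abc,pbq)$ and $(c,pbq)$, since $D_L(pbq)=\{p\}$ and $m_{c,p}=\infty$.
\item The pair $(pbq,bqpbq)$, since $D_L(bqpbq)=\{b,q\}=D_R(pbq)$.
\item The pair $(bqpbq,qp)$, since $D_L(qp)=\{q\}\subseteq D_R(bqpbq)$.
\item The pair $(qp,abc)$, since $D_L(abc)=\{a\}$ and $m_{a,p}=\infty$.
\end{enumerate}
By Lemma~\ref{lem:local}, as we move along $h^n$, the head with respect to $\cC$ of the part that remains is $abc$ at the start of each period, is $c$ after the letters $ab$, and is then successively $pbq$, $bqpbq$ and $qp$.

Since $F\subseteq\cC$ by Proposition~\ref{prop:C}, the head of an element with respect to $F$ is the greatest left divisor in $F$ of its head with respect to $\cC$. By Lemma~\ref{lem:membership} this is $ab$ in the case of $abc$, while the other four elements lie in $F$. Hence the greedy $F$-normal form of $h^n$ consists of $n$ copies of
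$$
ab\,|\,c\,|\,pbq\,|\,bqpbq\,|\,qp,
$$
and so $\ell_F(h^n)=5n$.

Now take $H_k$ with respect to $F$, and let $k=4n+1$. Then $H_k(h^nq)=h^nq$, whereas $|H_k(h^n)|\leq|h^n|-(n-1)$. Thus $d(H_k(h^n),H_k(h^nq))\geq n$, which is unbounded.

Finally, suppose that right multiplication by $q$ on normal forms is recognised by a finite automaton. The pair of normal forms of $h^n$ and $h^nq$ is padded in at least $n-1$ places. For large $n$ the pumping lemma, applied to the padded part, gives a second normal form $u$ with $\bar uq=h^nq$. This contradicts cancellativity and the uniqueness of normal forms.
\end{proof}

\end{document}
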